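# An Efficiency Bound for IV Regressions with Many Instruments and Non-Gaussian Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely the coefficient of a linear instrumental variables (IV) regression can be estimated when the number of instruments is proportional to the sample size and the error density is unknown. The instruments are Gaussian with unknown covariance, the error density is smooth and satisfies a one-sided curvature condition, and estimators are invariant to linear transformations of the instruments. The semiparametric efficiency bound is determined by a scalar fixed-point equation and the Fisher information of a smoothed error density. A leave-one-out estimator attains the bound without knowledge of the density. LIML attains it if and only if the errors are jointly normal.

## 1 Introduction

IV studies frequently combine a long list of instruments with errors that are far from normal. The schooling regressions of Angrist and Krueger (1991) are a leading case. The usual remedy for many instruments is limited information maximum likelihood (LIML), whose optimality rests on normality. In the same data, Sølvsten (2020) obtains a markedly more precise estimate by Winsorizing the structural residual.

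How much precision is available, and which estimator delivers it? With a fixed number of instruments, the answer is given by the Fisher information of the errors. With proportionally many instruments, the first stage cannot be estimated consistently, so the errors cannot be recovered. To our knowledge, optimality in this regime has been established only under normal errors or within particular families of estimators. This paper derives the efficiency bound and an estimator that attains it.

Specifically, let $K/n\to\alpha\in(0,1)$, let $\rho$ be the variance of the first-stage signal, and let $(e,v)$ be the structural and first-stage errors. Write $J(q)$ for the Fisher information matrix of $(e,v+d)$, where $d\sim N(0,q)$ is independent noise. We show that the smallest attainable asymptotic variance is $1/\mathcal I$, where

$$
\mathcal I=(\rho-q)\Big(J_{ee}(q)-\frac{J_{ev}(q)^2}{J_{vv}(q)}\Big),\qquad \frac1q=\frac{\alpha}{\rho}+\frac{1-\alpha}{q-q^2J_{vv}(q)} .
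$$

Here $q$ is the part of the signal variance that cannot be predicted from the other observations. It weakens the instrument, and it also blurs the first-stage error.

The main difficulty is that leave-one-out scores for different observations are dependent, and their covariances generally matter to first order. We subtract mean-zero terms chosen to make these covariances negligible. The same orthogonality yields both the lower bound and the limit law of the estimator.

The results have a definite scope. We assume Gaussian instruments that are independent of the errors, and no included controls. The curvature condition covers smooth log-concave densities at any signal strength, and heavy-tailed densities when the signal per instrument is moderate. We make no claim outside these conditions.

**Relation to the literature.** We use the asymptotics of Bekker (1994). Hahn (2002), Chamberlain (2007), and Chioda and Jansson (2009) study optimality under normal errors, and the last paper shows that LIML is efficient among invariant procedures. Hansen, Hausman, and Newey (2008) derive the LIML variance without normality. Anderson, Kunitomo, and Matsushita (2010) and Kolesár (2018) obtain optimality among estimators built from second-moment matrices. The closest work is Sølvsten (2020), whose estimator is minimax in a class containing LIML, and Cattaneo, Crump, and Jansson (2012), who treat non-Gaussian errors with fixed $K$. Our bound applies to every invariant estimator and has $K$ proportional to $n$. Van der Laan, Kallus, and Bibaut (2025) develop efficiency theory for a different, nonparametric many-instrument model.

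Several tools come from high-dimensional regression. The first-stage loss is the optimal loss of Bean et al. (2013) and Advani and Ganguli (2016). The leave-one-out expansion follows El Karoui (2018). The posterior calculation is a cavity argument for log-concave measures, as in Barbier et al. (2021), and our fixed-point equation is an analogue of the one in Barbier et al. (2019). These papers describe the error of a high-dimensional estimate. We need root-$n$ behavior for a scalar parameter, with unknown instrument covariance and unknown error density.

**Structure of the paper.** Section 2 gives a rule of thumb for the gain over LIML. Section 3 presents the model and the estimator, and Section 4 states the main results. Section 5 summarizes implementation, and Section 6 concludes. All proofs are in the appendices.

**Notation.** For functions of two variables, subscripts $e$ and $v$ denote derivatives in the first and second argument. A prime denotes the derivative in the last argument, and $\top$ denotes transposition. Positive constants $c,C$ do not depend on $n$. Statements involving $n^{\epsilon}$ hold for every $\epsilon>0$.

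## 2 Rule of Thumb and Illustration

Let $\sigma_e^2$ and $I_e$ be the variance and location Fisher information of the structural error. By Theorem 4.3, the LIML variance exceeds the efficient variance by a factor of at least $\sigma_e^2I_e$, whatever the values of $\alpha$ and $\rho$. The factor is exact when $v$ is a multiple of $e$ plus independent normal noise.

| Structural error | $\sigma_e^2I_e$ | Guaranteed reduction in interval length |
|---|---|---|
| Normal | 1 | 0% |
| Logistic | 1.097 | 4.5% |
| Student, 5 degrees of freedom | 1.25 | 10.6% |

Thus the efficient confidence interval is asymptotically at least 10% shorter than the LIML interval whenever $\sigma_e^2I_e\ge1.24$.

## 3 Model and Preliminaries

### 3.1 Setup

For $i=1,\dots,n$, let

$$
y_i=\beta x_i+e_i,\qquad x_i=\Pi_i+v_i,\qquad \Pi_i=Z_i^\top\pi,\qquad Z_i\in\mathbb R^K .
$$

The error $u_i=(e_i,v_i)$ has density $f=\exp(-L)$. Put $\rho=\operatorname{Var}(\Pi_i)$ and $\theta=(\beta,\rho,f)$. Let $Z$ be the $n\times K$ instrument matrix, $\mathcal Z$ its column space, and $P$ the projection on $\mathcal Z$.

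An estimator is *invariant* if it depends on the data only through $(y,x,\mathcal Z)$. Independent randomization is allowed. Two-stage least squares, LIML, and the jackknife estimators of Angrist, Imbens, and Krueger (1999) are invariant. Under Assumption 1 below, the law of $(y,x,\mathcal Z)$ depends only on $\theta$.

### 3.2 The Limit Problem

Let $d\sim N(0,q)$ be independent of $u$, and put $r=v+d$. Denote the density of $(e,r)$ by $f^q=\exp(-L^q)$, and define

$$
s=L^q_v,\qquad J(q)=E[\nabla L^q\,\nabla L^{q\top}],\qquad w(q)=E\operatorname{Var}(v\mid e,r)=q-q^2J_{vv}(q).
$$

**Proposition 3.1.** *For each $\theta$ in the set $\Theta$ of Assumption 2 below, the equation*

$$
\frac1q=\frac\alpha\rho+\frac{1-\alpha}{w(q)}\tag{3.1}
$$

*has a unique positive solution, and this solution is less than $\rho$. At the solution, $r\mapsto r-q\,s(e,r)$ is an increasing bijection of $\mathbb R$ for every $e$.*

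From now on $q$ denotes this solution. Define

$$
\gamma=\frac{J_{ev}(q)}{J_{vv}(q)},\qquad \varphi=L^q_e-\gamma L^q_v,\qquad \mathcal I(\theta)=(\rho-q)\,E\varphi(e,r)^2,
$$

and define $g$ by $g\big(e,\,r-q\,s(e,r)\big)=s(e,r)$. The function $g$ enters the first stage, and $\varphi$ enters the second.

### 3.3 The Estimator

**Working model.** Let $\Phi_\theta$ be the characteristic function of $(y_i,x_i)$. We use the metric

$$
\operatorname{dist}(\theta,\theta')=|\beta-\beta'|+|\rho-\rho'|+\|\Phi_\theta-\Phi_{\theta'}\|,
$$

where the norm is that of $L^2$ under the standard normal law on $\mathbb R^2$. With $R=P-(K/n)I_n$, take the pilot estimates

$$
\tilde\beta=\frac{x^\top Ry}{x^\top Rx},\qquad \tilde\rho=\frac{x^\top Rx}{n-K},
$$

and the empirical characteristic function $\tilde\Phi$.

The set $\Theta$ is compact by Lemma A.1. Fix an ordered $\varepsilon_n$-net of $\Theta$ with $N_n$ points, where $\varepsilon_n\to0$ so slowly that $N_n=o(\varepsilon_n\sqrt n)$. Draw $\upsilon$ uniformly from $[2\varepsilon_n,3\varepsilon_n]$, independently of the data. The working value $\theta^\circ=(\beta^\circ,\rho^\circ,f^\circ)$ is the first net point within distance $\upsilon$ of $(\tilde\beta,\tilde\rho,\tilde\Phi)$, or an arbitrary one if none qualifies. This is Le Cam's discretization device with a random threshold, as used for replicable estimation by Impagliazzo et al. (2022).

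Let $g^\circ$ and $\varphi^\circ$ be the functions associated with $\theta^\circ$. With $b_n=\log n$, set $g_n=b_n\tanh(g^\circ/b_n)$ and $\varphi_n=b_n\tanh(\varphi^\circ/b_n)$.

**First stage.** Define strictly convex losses $\ell_i$ and leave-one-out predictions $t_i$ by

$$
\ell_i'(t)=\frac{\alpha}{\rho^\circ}\,t-g_n(y_i-\beta^\circ x_i,\;x_i-t),\qquad
\hat\pi_{(i)}=\arg\min_p\sum_{j\ne i}\ell_j(Z_j^\top p),\qquad t_i=Z_i^\top\hat\pi_{(i)} .\tag{3.2}
$$

Set $\hat m_i=\hat\kappa t_i$, where $\hat\kappa$ is the unique root of

$$
\sum_i t_i\tanh(x_i-\hat\kappa t_i)=0.\tag{3.3}
$$

**Second stage.** Put

$$
\Psi(b)=\sum_i\hat m_i\,\varphi_n(y_i-bx_i,\;x_i-\hat m_i),\qquad \hat J=-\Psi'(\tilde\beta),\qquad \hat\beta=\tilde\beta+\Psi(\tilde\beta)/\hat J .\tag{3.4}
$$

The estimator $\hat\beta$ is invariant.

## 4 Large-Sample Theory

### 4.1 General Assumptions

**Assumption 1.** *The pairs $(Z_i,u_i)$ are i.i.d., and $Z_i\sim N(0,\Sigma)$ is independent of $u_i$. The matrix $\Sigma$ is positive definite and otherwise unrestricted. Moreover, $K/n\to\alpha\in(0,1)$.*

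**Assumption 2.** *For a fixed constant $C_0$, the parameter space $\Theta$ consists of all $\theta$ such that:*

1. *$|\beta|\le C_0$ and $1/C_0\le\rho\le C_0$;*
2. *$Eu=0$ and $E\|u\|^4\le C_0$;*
3. *$\nabla^2L$ is bounded by $C_0$ and is $C_0$-Lipschitz;*
4. *$L_{vv}+\alpha/\rho\ge1/C_0$.*

We call $\theta$ *interior* if it satisfies these conditions with a constant smaller than $C_0$.

**Remark 4.1.** No sparsity or symmetry is assumed. For large $C_0$, condition 4 holds whenever $v$ is conditionally log-concave given $e$, and the structural error may then be heavy-tailed. It also holds for any density satisfying condition 3 if $\rho/\alpha$ is small enough. For a bivariate Student law with $k>4$ degrees of freedom, it requires $\rho/(\alpha\sigma^2)<8(k-2)/(k+2)$, where $\sigma^2$ is the residual variance from the linear projection of $v$ on $e$.

### 4.2 Asymptotic Efficiency Properties

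**Theorem 4.1.** *Suppose Assumptions 1 and 2 hold, $\theta$ is interior, $\delta_n\to0$, and $\sqrt n\,\delta_n\to\infty$. Then every sequence of invariant estimators $\check\beta$ satisfies*

$$
\lim_{B\to\infty}\liminf_{n\to\infty}\ \sup_{\theta'\in\Theta:\ \operatorname{dist}(\theta',\theta)\le\delta_n}E_{\theta'}\min\{n(\check\beta-\beta')^2,B\}\ \ge\ \frac1{\mathcal I(\theta)} .
$$

**Theorem 4.2.** *Suppose Assumptions 1 and 2 hold. Along every sequence $\theta_n\to\theta$ in $\Theta$,*

$$
\sqrt n(\hat\beta-\beta_n)\rightsquigarrow N\big(0,1/\mathcal I(\theta)\big),\qquad \hat J/n\to_p\mathcal I(\theta).
$$

**Remark 4.2.** Theorem 4.2 implies that $\hat\beta$ achieves equality in Theorem 4.1 at every interior point. Since $\Theta$ is compact, the Wald interval with standard error $\hat J^{-1/2}$ has correct asymptotic coverage uniformly over $\Theta$.

### 4.3 Quantifying the Efficiency Gain

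For a positive definite $2\times2$ matrix $\Omega$, Bekker's variance formula is

$$
\mathcal B(\Omega)=\frac{\Omega_{ee}}{\rho}+\frac{\alpha}{1-\alpha}\,\frac{\det\Omega}{\rho^2}.
$$

Under Assumption 1 the leverages $P_{ii}$ concentrate at $\alpha$. The skewness and kurtosis terms in the LIML variance therefore vanish, and that variance is $\mathcal B(\operatorname{Var}u)$; see Anderson et al. (2010) and Kolesár (2018). Let $J(0)$ be the Fisher information matrix of $f$.

**Theorem 4.3.** *For every $\theta\in\Theta$,*

$$
\mathcal B\big(J(0)^{-1}\big)\ \le\ \frac1{\mathcal I(\theta)}\ \le\ \frac{\mathcal B(\operatorname{Var}u)}{\sigma_e^2I_e}\ \le\ \mathcal B(\operatorname{Var}u).
$$

*Moreover, $1/\mathcal I(\theta)=\mathcal B(\operatorname{Var}u)$ if and only if $f$ is a bivariate normal density.*

## 5 Practical Implementation

The procedure has four steps.

1. Compute the pilot estimates and select the working value $\theta^\circ$.
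2. Solve (3.1) at $\theta^\circ$ and tabulate $g_n$ and $\varphi_n$.
3. Compute the leave-one-out fits (3.2) and rescale them using (3.3).
4. Compute $\hat\beta$ from (3.4), with standard error $\hat J^{-1/2}$.

The net in the first step is a theoretical device for handling all of $\Theta$. The proof requires only that $\theta^\circ$ equal, with probability approaching one, a data-independent sequence converging to $\theta$. If the error density belongs to a known compact parametric family, a net of that family suffices.

## 6 Conclusion

With proportionally many Gaussian instruments, efficient estimation is governed by the unpredictable part of the first stage and by the error density smoothed at that scale. The resulting bound is attainable adaptively, and it improves on LIML at every non-normal density in the model. Non-Gaussian designs, many controls, and densities that violate the curvature condition remain open.

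# Appendix

## A Technical Lemmas

Throughout, the data are generated under $\theta_n\to\theta$ in $\Theta$. The symbols $q,\gamma,s,g,\varphi,\mathcal I$ refer to the limit $\theta$. Put

$$
\lambda=\alpha/\rho,\qquad w=w(q),\qquad \tau=w/(1-\alpha),\qquad \kappa=q/\tau .
$$

Then (3.1) gives

$$
1/q=\lambda+1/\tau,\qquad \kappa=1-\lambda q,\qquad \rho-w=(\rho-q)/\kappa .\tag{A.1}
$$

Let $Y_i=(e_i,x_i)$ and $V(Y,p)=\lambda p^2/2+L(e,x-p)$. Define $V_n$ in the same way from $\lambda_n=K/(n\rho_n)$ and $L_n=-\log f_n$. For large $n$, we have $c\le V_n''\le C$.

We use two facts about a density on a Euclidean space whose negative logarithm has Hessian between $cI$ and $CI$. It satisfies the Poincaré inequality $\operatorname{Var}F\le E\|\nabla F\|^2/c$ (Brascamp and Lieb, 1976). Its covariance matrix is at least $I/C$, by the Cramér–Rao inequality.

**The scalar model.** Let $E^\circ$ denote expectation when $m\sim N(0,\rho-q)$, $d\sim N(0,q)$, and $u\sim f$ are independent. Set $\Pi=m+d$, $x=\Pi+v$, $r=x-m$, and $\omega=m/\kappa$. Given $(Y,\omega)$, the density of $\Pi$ is proportional to

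$$
\exp\{-(p-\omega)^2/(2\tau)-V(Y,p)\}.\tag{A.2}
$$

Define the following functions of $(Y,\omega)$:

$$
\eta=m+q\,s(e,r),\qquad \psi=\kappa\,s(e,r)-\lambda m,\qquad H=m\,\varphi(e,r).
$$

Let $D=\partial_e-\gamma\partial_v$ and $h=-q\,Df_v/f=q(DL_v-L_v\,DL)$.

**Lemma A.1.**

1. *$\Theta$ is compact, and $L_n\to L$ locally uniformly together with two derivatives. The quantities $q$ and $\mathcal I$ are continuous in $\theta$, as are $g,\varphi,\nabla\varphi$ under locally uniform convergence.*
2. *Uniformly over $\Theta$, the score $\nabla L(u)$ has bounded moments of all orders under $f$, and $\nabla L,\nabla L^q,g$ grow at most linearly. Also, $\nabla^2L^q$ is bounded and Lipschitz, $g_v$ is Lipschitz in its second argument, and $c\le\lambda+g_v\le C$.*
3. *$E^\circ[\Pi\mid Y,\omega]=\eta$ and $E^\circ[V'(Y,\Pi)\mid Y,\omega]=\lambda\eta-g(e,x-\eta)=-\psi$.*
4. *$E^\circ\varphi=E^\circ\varphi_v=E^\circ[\varphi s]=E^\circ[\varphi d]=E^\circ[\varphi L_v(u)]=0$, and $E^\circ H^2=E^\circ[mx\varphi_e]=\mathcal I$.*
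5. *$E^\circ[\Pi\,DL(u)+h(u)\mid Y,\omega]=H$.*

**Three laws.** Let $\mathbb P$ be the actual law. Under $\mathbb Q$, the subspace $\mathcal Z$ is uniformly distributed, $\Pi\mid\mathcal Z\sim N(0,P/\lambda_n)$, and the errors are independent draws from $f_n$. This is the random-effects specification of Chamberlain and Imbens (2004). Given $\mathcal D=(Y,\mathcal Z)$, the vector $\Pi$ has $\mathbb Q$-density proportional to $\exp\{-\sum_iV_n(Y_i,\Pi_i)\}$ on $\mathcal Z$. Denote its mean by $\bar\Pi$.

A minus subscript refers to observations $2,\dots,n$. Almost surely,

$$
\mathcal Z=\{(\zeta^\top p,\,p):p\in\mathcal Z_-\},\qquad \zeta=Z_-(Z_-^\top Z_-)^{-1}Z_1\in\mathcal Z_- .
$$

By rotational invariance and Hotelling's formula, $\zeta$ is distributed given $\mathcal Z_-$ as $z/\chi$. Here $z$ is standard normal in $\mathcal Z_-$, and $\chi^2\sim\chi^2_{n-K}$ is independent of $z$.

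Under the reference law $\tilde{\mathbb Q}$, observations $2,\dots,n$ follow the $(n-1)$-observation version of $\mathbb Q$ with the same $\lambda_n$. The vector $\zeta=z/\chi$ is then drawn independently given $\mathcal Z_-$, we set $\Pi_1=\zeta^\top\Pi_-$, and $u_1\sim f_n$ is independent. Let $\nu$ be the $\tilde{\mathbb Q}$-law of $\Pi_-$ given $\mathcal D_-=(Y_-,\mathcal Z_-)$. Denote its mean by $\bar\Pi_-$, and put $\omega_1=\zeta^\top\bar\Pi_-$.

**Lemma A.2.**

1. *For $(\mathcal Z,\Pi,u)$, the law $\mathbb Q$ is the mixture of the actual laws with $\rho_n$ replaced by $\rho_nB_n$, where $B_n\sim(n/K)\,\mathrm{Beta}(K/2,(n-K)/2)$. Moreover,*
$$
d\mathbb Q/d\tilde{\mathbb Q}=W:=(1+\|\zeta\|^2)^{1/2}\exp(-\lambda_n\Pi_1^2/2),
$$
*and the three laws are mutually contiguous.*
2. *$n^{-1}(\|\Pi_-\|^2,\ \Pi_-^\top\bar\Pi_-,\ \|\bar\Pi_-\|^2)\to_p(\rho,\ \rho-w,\ \rho-w)$.*
3. *Suppose $F_n\to F$ locally uniformly, $F$ is continuous, and $|F_n(Y,p)|\le C(1+\|Y\|+|p|)^2$. With $\bar F(Y,\omega)=E^\circ[F(Y,\Pi)\mid Y,\omega]$,*
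$$
E_{\mathbb Q}[F_n(Y_1,\Pi_1)\mid\mathcal D]-\bar F(Y_1,\omega_1)\to_p0 .
$$
4. *Under $\mathbb P$ and $\mathbb Q$, $(\Pi_1,\omega_1,u_1)\rightsquigarrow(\Pi,\omega,u)$.*

**Lemma A.3.** *Let $S_i=\Pi_i\,DL_n(u_i)+h_n(u_i)$, where $h_n=-q\,Df_{n,v}/f_n$. Then*

$$
n^{-1}E_{\mathbb Q}\Big(E_{\mathbb Q}\Big[\sum_iS_i\,\Big|\,\mathcal D\Big]\Big)^2\to\mathcal I .
$$

**The first stage.** In the remaining lemmas, the working value is a deterministic sequence $\theta^\circ_n\to\theta$. Lemma A.1 implies that $c\le\ell_i''\le C$, that $\ell_i''$ is $C$-Lipschitz, and that $|\ell_i'(t)|\le b_n+C|t|$. By invariance we take $\Sigma=I$.

Write $X\prec a_n$, or $X=O_\prec(a_n)$, if $\|X\|$ is $O(n^\epsilon a_n)$ in every $L^p(\mathbb P)$. Let $\hat\pi$ be the full-sample minimizer, and let indices in parentheses denote deleted observations. Put

$$
\psi_j=-\ell_j'(Z_j^\top\hat\pi),\qquad A_j=\Big(\sum_{k\ne j}\ell_k''(Z_k^\top\hat\pi_{(j)})Z_kZ_k^\top\Big)^{-1},\qquad \Gamma(p)=(\pi^\top p,\|p\|^2).
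$$

Let $\Gamma_n=E\,\Gamma(\hat\pi_{(1)})$, and let $\kappa_n$ be the ratio of its first coordinate to its second. Lemmas A.4 and A.5 also hold, with the same proofs, after deleting a bounded number of observations.

**Lemma A.4.** *We have $\hat\pi\prec1$, $|\psi_j|\le|\ell_j'(t_j)|\prec1$, and*

$$
\hat\pi-\hat\pi_{(j)}=\psi_jA_jZ_j+O_\prec(n^{-1}).\tag{A.3}
$$

*Furthermore, $\hat\pi-\hat\pi_{(j)}$, $Z_k^\top(\hat\pi-\hat\pi_{(j)})$ for $k\neq j$, and $\Gamma(\hat\pi_{(j)})-\Gamma_n$ are all $O_\prec(n^{-1/2})$.*

**Lemma A.5.** *Under $\mathbb P$, $(\Pi_1,t_1,u_1)\rightsquigarrow(\Pi,\omega,u)$ and $\psi_1-\psi(Y_1,t_1)\to_p0$. In addition, $\Gamma_n\to(E^\circ\Pi\omega,E^\circ\omega^2)$, $\kappa_n\to\kappa$, and $\|\hat\pi_{(1)}\|$ has bounded moments of all orders.*

Let $E^*$ denote expectation when $(\Pi,t)$ is centered normal with $E\Pi^2=\rho_n$ and $(E\Pi t,Et^2)=\Gamma_n$, and $u\sim f_n$ is independent. Under $E^*$, the variable $t$ is independent of $(e,x-\kappa_nt)$. Define

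$$
\bar\varphi_n(e,r)=\varphi_n(e,r)-\mu_n\tanh r,
$$

where $\mu_n$ is chosen so that

$$
E^*\bar\varphi_{n,v}(e,x-\kappa_nt)=0 .\tag{A.4}
$$

Since $E^\circ\varphi_v=0$, we have $\mu_n\to0$.

**Lemma A.6.**

1. *Suppose $|F_n(Y,t)|$ and $|F_n(Y,t)-F_n(Y,\tilde t)|/|t-\tilde t|$ are at most $Cb_n(1+|x|)(1+|t|+|\tilde t|)^2$. Then*
$$
\sum_iF_n(Y_i,t_i)=nE^*F_n+O_p(n^{1/2+\epsilon}).
$$
2. *For $H_n(Y,t)=\kappa_nt\,\bar\varphi_n(e,x-\kappa_nt)$, we have $n^{-1/2}\sum_iH_n(Y_i,t_i)\rightsquigarrow N(0,\mathcal I)$.*

## B Proofs of Technical Lemmas

### B.1 Proof of Proposition 3.1 and Lemma A.1

**Step 1: Compactness.** The Hessian bound gives

$$
f(u-a)\ge f(u)\exp\{a^\top\nabla L(u)-C_0\|a\|^2/2\}.
$$

Integrating over $u$ shows that $\nabla L(u)$ is uniformly sub-Gaussian. By Markov's inequality, there is a point of bounded norm at which $\nabla L$ is bounded, so $\|\nabla L(u)\|\le C(1+\|u\|)$. Normalization and the moment bound then bound $|L(0)|$.

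By the Arzelà–Ascoli theorem, every sequence in $\Theta$ has a subsequence along which $\beta$ and $\rho$ converge and $L$ converges in $C^2_{\rm loc}$. The limit lies in $\Theta$. Because

$$
\Phi_\theta(a)=\exp\{-\rho(a_1\beta+a_2)^2/2\}\,E\exp\{ia_1e+i(a_1\beta+a_2)v\},
$$

the function $\operatorname{dist}$ is a metric that induces this convergence.

**Step 2: Smoothing.** Any solution of (3.1) has the form $q=1/(\lambda+a)$ with $a>0$. For such $q$, the negative log-density of $d$ given $(e,r)$ is $d^2/(2q)+L(e,r-d)$ up to a constant. Its second derivative lies in $[a+c,a+C]$. Hence $\sigma^2(e,r)=\operatorname{Var}(d\mid e,r)$ satisfies

$$
(a+C)^{-1}\le\sigma^2(e,r)\le(a+c)^{-1}.\tag{B.1}
$$

Differentiation under the integral gives

$$
\nabla L^q=E[\nabla L\mid e,r],\qquad \nabla^2L^q=E[\nabla^2L\mid e,r]-\operatorname{Var}(\nabla L\mid e,r),
$$

$$
E[d\mid e,r]=qs,\qquad \sigma^2=q-q^2s_v .
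$$

Lipschitz functions of $d$ have bounded conditional central moments, and $E[|d|\mid e,r]\le C(1+|L_v(e,r)|)$. These facts give the linear growth of $\nabla L^q$ and the boundedness of $\nabla^2L^q$. Differentiating once more shows that $\nabla^2L^q$ is Lipschitz.

**Step 3: The fixed point.** Equation (3.1) says that $aE\sigma^2=1-\alpha$. The derivative of $w$ with respect to $1/q$ is $-E\sigma^4$ (Guo et al., 2011, applied conditionally on $e$). Therefore

$$
\frac{d}{da}\,aE\sigma^2=E[\sigma^2(1-a\sigma^2)]>0 .
$$

By (B.1), $aE\sigma^2$ increases from 0 to 1. The root $a=1/\tau$ is thus unique, and it stays in a fixed compact subset of $(0,\infty)$. Since $w(q)<q$, equation (3.1) gives $q<\rho$.

The derivative of $r-qs(e,r)$ in $r$ is $\sigma^2/q$, which is bounded above and away from zero. Hence $g$ is well defined and grows at most linearly. Also,

$$
\lambda+g_v=1/\sigma^2-1/\tau\in[c,C],
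$$

and this function is Lipschitz in the second argument. Continuity in $\theta$ follows from dominated convergence and uniqueness of the root.

**Step 4: Identities.** The conditional mean of $\Pi$ is $m+qs=\eta$. Integration by parts in (A.2) gives $E^\circ[V'\mid Y,\omega]=(\omega-\eta)/\tau=-\psi$. Since $g(e,x-\eta)=s(e,r)$, part 3 follows from (A.1).

The choice of $\gamma$ gives $E^\circ[\varphi s]=0$. Integration by parts gives $E^\circ\varphi=0$, $E^\circ\varphi_v=E^\circ[\varphi s]$, and $E^\circ\varphi_e=E^\circ[\varphi L^q_e]=E^\circ\varphi^2$. Together with Step 2 and the independence of $m$, this proves part 4.

Finally, $E^\circ[DL\mid e,r]=\varphi$, and Gaussian integration by parts in $d$ gives

$$
E^\circ[d\,DL(u)\mid e,r]=q\,Df^q_v/f^q=-E^\circ[h\mid e,r].
$$

This proves part 5. ∎

### B.2 Proof of Lemma A.2

**Step 1: The three laws.** Under both $\mathbb P$ and $\mathbb Q$, the pair $(\Pi,\mathcal Z)$ is rotation invariant and $\Pi\in\mathcal Z$. Its law is therefore determined by that of $\|\Pi\|^2/\rho_n$, which is $\chi^2_n$ under $\mathbb P$ and $(n/K)\chi^2_K$ under $\mathbb Q$. The beta–gamma identity gives the mixture representation; compare Kolesár (2018, Section 3). After centering at $n$ and dividing by $\sqrt n$, both laws converge in total variation to nondegenerate normal laws. Thus $\mathbb P$ and $\mathbb Q$ are mutually contiguous.

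The map $p\mapsto(\zeta^\top p,p)$ has Jacobian $(1+\|\zeta\|^2)^{1/2}$, which gives the formula for $W$. Under $\tilde{\mathbb Q}$, the variable $W$ is bounded in $L^2$ and $1/W$ is tight. This proves part 1.

**Step 2: Gaussian approximation.** Let $N=n-K$ and $\tau_n=\operatorname{tr}(\operatorname{Cov}_\nu)/N$, so that $\tau_n\in[c,C]$. Let $\delta$ and $\tilde\delta$ be independent copies of $\Pi_--\bar\Pi_-$ under $\nu$. The Poincaré inequality gives

$$
\operatorname{Cov}_\nu\preceq CI,\qquad \operatorname{Var}_\nu\|\delta\|^2\le Cn,\qquad E_\nu(\delta^\top\tilde\delta)^2\le Cn .\tag{B.2}
$$

We apply the second-moment argument of Diaconis and Freedman (1984). For real $a$, put $X=E_\nu\exp(iaz^\top\delta/\sqrt N)$. Averaging over $z$ and using (B.2),

$$
E_zX=e^{-a^2\tau_n/2}+O(n^{-1/2}),\qquad E_z|X|^2=e^{-a^2\tau_n}+O(n^{-1/2}).
$$

Also $\chi^2/N\to_p1$. Hence the $\nu$-law of $\zeta^\top\Pi_-$ is within $o_p(1)$ of $N(\omega_1,\tau_n)$ in the bounded Lipschitz metric.

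Under $\mathbb Q$, the law of $\Pi_-$ given $\mathcal D$ is $\nu$ reweighted by $\exp\{-V_n(Y_1,\zeta^\top p)\}$. The pair $(Y_1,\omega_1)$ is tight. On compact sets of $Y$, the weight has uniformly Gaussian tails in $\zeta^\top p$. Part 3 follows, with $\tau_n$ in place of $\tau$ in (A.2).

Given only $(\mathcal D_-,\zeta)$, the weight is $\exp\{-\lambda_n(\zeta^\top p)^2/2\}$. Then $\Pi_1$ is asymptotically normal with variance $q_n=1/(\lambda+1/\tau_n)$, and $u_1$ is independent of it. Since $\operatorname{Var}(\Pi_1\mid\mathcal D)\le C$, we obtain

$$
E_{\mathbb Q}[\operatorname{Var}(\Pi_1\mid\mathcal D)\mid\mathcal D_-,\zeta]=w(q_n)+o_p(1).\tag{B.3}
$$

**Step 3: Identification of $\tau_n$.** Put $\bar\tau=N^{-1}\sum_i\operatorname{Var}_{\mathbb Q}(\Pi_i\mid\mathcal D)$, which lies in $[c,C]$. By Step 2, the density with respect to $\nu$ of the law of $\Pi_-$ given $\mathcal D$ has supremum $O_p(1)$. By (B.2) and the Cauchy–Schwarz inequality, this reweighting changes the mean of $\|\delta\|^2$ by $O_p(\sqrt n)$. It changes the mean vector by $O_p(1)$ in norm. Thus $\bar\tau-\tau_n\to_p0$.

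Let $k(t)=(1-\alpha)t-w\big(1/(\lambda+1/t)\big)$. Exchangeability gives

$$
E_{\mathbb Q}[k(\bar\tau)(N/n)\bar\tau]=E_{\mathbb Q}[k(\bar\tau)\operatorname{Var}(\Pi_1\mid\mathcal D)].
$$

Replacing $\bar\tau$ by $\tau_n$ and using (B.3) yields $E_{\mathbb Q}k(\tau_n)^2\to0$. The continuous function $k$ has $\tau$ as its only zero. Hence $\tau_n\to_p\tau$, which completes part 3.

**Step 4: Remaining claims.** Under $\tilde{\mathbb Q}$, we have $\|\Pi_-\|^2/n\to_p\rho$. By (B.2), also $\|\Pi_--\bar\Pi_-\|^2/n\to_p(1-\alpha)\tau=w$ and $\bar\Pi_-^\top(\Pi_--\bar\Pi_-)=O_p(\sqrt n)$. This gives part 2.

Under $\mathbb P$ or $\mathbb Q$, condition on $(\Pi,u,\mathcal Z_-)$. The component of $\zeta$ along $\Pi_-$ is $\Pi_1\Pi_-/\|\Pi_-\|^2$. The remaining component is spherically symmetric in $\mathcal Z_-\cap\Pi_-^\perp$, and $\|\zeta\|^2\to_p\alpha/(1-\alpha)$. By part 2, $\omega_1$ is conditionally asymptotically normal with mean $(1-w/\rho)\Pi_1$ and variance $\tau(1-w/\rho)$. By (A.1), this is the law of $\omega$ given $\Pi$ in the scalar model. Since $\Pi_1\rightsquigarrow N(0,\rho)$, part 4 follows. ∎

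### B.3 Proof of Lemma A.3

**Step 1: The diagonal term.** Given the vector $\Pi$, the $S_i$ are independent and centered. They have bounded moments of all orders. Let $T_1=E_{\mathbb Q}[S_1\mid\mathcal D]$ and $S_-=\sum_{i\ge2}S_i$. By exchangeability, the quantity in the lemma equals

$$
E_{\mathbb Q}T_1^2+E_{\mathbb Q}[T_1S_-].
$$

Lemmas A.1(5) and A.2 give $T_1-H(Y_1,\omega_1)\to_p0$, and hence $E_{\mathbb Q}T_1^2\to\mathcal I$. It remains to show that the second term vanishes.

**Step 2: Reduction to a gradient.** Write $\tilde E$ for expectation under $\tilde{\mathbb Q}$. Let $\mathcal G=\sigma(\Pi_-,\mathcal D_-)$ and $G(\Pi_-)=\tilde E[WT_1\mid\mathcal G]$. Then $E_{\mathbb Q}[T_1S_-]=\tilde E[S_-G]$. Also $\int G\,d\nu=0$, because $E_{\mathbb Q}[T_1\mid\mathcal D_-]=0$. The Cauchy–Schwarz and Poincaré inequalities give

$$
(E_{\mathbb Q}[T_1S_-])^2\le Cn\,\tilde E\|\nabla G\|^2 .\tag{B.4}
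$$

The variable $T_1$ is a function of $(\mathcal D_-,\zeta,Y_1)$, and

$$
G(p)=E_\zeta\Big[(1+\|\zeta\|^2)^{1/2}\int T_1(\mathcal D_-,\zeta,Y)\,e^{-V_n(Y,\zeta^\top p)}\,dY\Big].
$$

By Fubini's theorem, $G$ has weak gradient $\nabla G=-\tilde E[\zeta X\mid\mathcal G]$, where $X=WT_1V_n'(Y_1,\Pi_1)$.

**Step 3: Orthogonality.** Put

$$
W^\circ=(1-\alpha)^{-1/2}e^{-\lambda\Pi_1^2/2},\qquad X^\circ=W^\circ H(Y_1,\omega_1)V_n'(Y_1,\Pi_1).
$$

Then $X-X^\circ\to_p0$. Both variables are bounded in $L^3(\tilde{\mathbb Q})$. For $X$, use $\tilde E|X|^3=E_{\mathbb Q}[W^2|T_1V_n'|^3]$. For $X^\circ$, use the linear growth of $\varphi$, the fourth-moment bound, and Hölder's inequality.

The conditional covariance of $\zeta$ on $\mathcal Z_-$ is $I/(n-K-2)$. Bessel's inequality therefore gives, for any square-integrable $F$,

$$
\|\tilde E[\zeta F\mid\mathcal G]\|^2\le\tilde E[F^2\mid\mathcal G]/(n-K-2).
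$$

So we may replace $X$ by $X^\circ$ in (B.4), and $n\|\tilde E[\zeta X^\circ\mid\mathcal G]\|^2$ is uniformly integrable.

By spherical symmetry, the vector $\tilde E[\zeta X^\circ\mid\mathcal G]$ lies in the span of $\Pi_-$ and $\bar\Pi_-$. Their Gram matrix, divided by $n$, has a nonsingular limit by Lemma A.2(2). It thus suffices to show that the two inner products $\tilde E[\Pi_1X^\circ\mid\mathcal G]$ and $\tilde E[\omega_1X^\circ\mid\mathcal G]$ tend to zero in probability.

Given $\mathcal G$, the pair $(\Pi_1,\omega_1)$ is asymptotically centered normal, with covariance equal to the limiting Gram matrix divided by $1-\alpha$. Reweighting by $W^\circ$ changes the variance of $\Pi_1$ to $\rho$ and preserves the law of $\omega_1$ given $\Pi_1$. The result is the scalar model. The two inner products therefore converge to $E^\circ[\Pi HV']$ and $E^\circ[\omega HV']$.

Now $V'=\lambda(m+d)-L_v(u)$, and $m$ is symmetric and independent of $(d,u)$. Lemma A.1(4) gives

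$$
E^\circ[mHV']=E^\circ m^2\,E^\circ[\varphi(\lambda d-L_v)]=0,\qquad E^\circ[dHV']=\lambda E^\circ m^2\,E^\circ[\varphi d]=0 .
$$

Both limits vanish, so the right side of (B.4) tends to zero. ∎

### B.4 Proof of Lemma A.4

For large $n$, the variables $\|Z\|^2/n$ and $n\|(Z^\top Z)^{-1}\|$ are bounded in every $L^p$ (Halko et al., 2011, Appendix A). The same is then true of $n\|A_j\|$. Strong convexity and $|\ell_i'(0)|\le b_n$ give $\hat\pi\prec1$. The same argument gives $\hat\pi_{(j)}\prec1$, so $t_j\prec1$ by independence.

Let $\Lambda$ be the objective with observation $j$ deleted. Then $\nabla\Lambda(\hat\pi)=\psi_jZ_j$ and $\nabla\Lambda(\hat\pi_{(j)})=0$. Convexity of $\Lambda$ gives $\psi_jZ_j^\top(\hat\pi-\hat\pi_{(j)})\ge0$. Convexity of $\ell_j$ then gives $|\psi_j|\le|\ell_j'(t_j)|$.

Put $\tilde p=\hat\pi_{(j)}+\psi_jA_jZ_j$. A Taylor expansion yields

$$
\nabla\Lambda(\tilde p)-\nabla\Lambda(\hat\pi)=\sum_{k\ne j}r_kZ_k,\qquad |r_k|\le C\psi_j^2(Z_k^\top A_jZ_j)^2 .
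$$

Since $Z_j$ is independent of $A_jZ_k$, we have $Z_k^\top A_jZ_j\prec n^{-1/2}$. The displayed vector is therefore $O_\prec(1)$, and strong convexity gives (A.3). The next two bounds follow because $\|Z_k\|\prec\sqrt n$.

Equation (A.3) and the independence of $Z_j$ also give $\Gamma(\hat\pi)-\Gamma(\hat\pi_{(j)})\prec n^{-1}$. The Doob martingale of $\Gamma(\hat\pi)$ thus has increments $O_\prec(n^{-1})$. Burkholder's inequality gives the last claim. ∎

### B.5 Proof of Lemma A.5

Work first under $\mathbb Q$. The vector $\hat\Pi=Z\hat\pi$ minimizes $\sum_i\ell_i(p_i)$ over $p\in\mathcal Z$. Put $a_i=E_{\mathbb Q}[V_n'(Y_i,\Pi_i)\mid\mathcal D]$. Integration by parts on $\mathcal Z$ gives $Pa=0$.

As a function of $(Y_i,p)$, the derivative $\ell_i'(p)$ converges locally uniformly to $\lambda p-g(e_i,x_i-p)$ and grows at most linearly. Lemmas A.1(3) and A.2(3) therefore give $a_1-\ell_1'(\bar\Pi_1)\to_p0$. This difference is bounded in $L^4$. By strong convexity and exchangeability,

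$$
c^2E_{\mathbb Q}\|\hat\Pi-\bar\Pi\|^2\le E_{\mathbb Q}\|P(\ell_i'(\bar\Pi_i))_i\|^2\le nE_{\mathbb Q}\big(\ell_1'(\bar\Pi_1)-a_1\big)^2=o(n).
$$

In particular, $\hat\Pi_1-\eta(Y_1,\omega_1)\to_p0$, and hence $\psi_1-\psi(Y_1,\omega_1)\to_p0$.

Apply the same bound to observations $2,\dots,n$ under $\tilde{\mathbb Q}$. Since $t_1=\zeta^\top Z_-\hat\pi_{(1)}$,

$$
\tilde E(t_1-\omega_1)^2=\tilde E\|Z_-\hat\pi_{(1)}-\bar\Pi_-\|^2/(n-K-2)\to0 .
$$

Contiguity and Lemma A.2(4) give the first two claims.

Under $\mathbb P$, given the other observations, $(\Pi_1,t_1)$ is centered normal with $E\Pi_1^2=\rho_n$ and remaining second moments $\Gamma(\hat\pi_{(1)})$. By Lemma A.4, these moments equal $\Gamma_n+O_\prec(n^{-1/2})$. The weak limit just obtained identifies the limit of $\Gamma_n$, and the other claims follow. ∎

### B.6 Proof of Lemma A.6

Let $G(p)=EF_n(Y_1,Z_1^\top p)$ and $\xi_i=F_n(Y_i,t_i)-G(\hat\pi_{(i)})$. Each $\xi_i$ is centered given the other observations. A superscript $(j)$ means that observation $j$ has been deleted, and $\Delta_j\xi_i=\xi_i-\xi_i^{(j)}$.

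**Step 1: Part 1.** Conditional centering gives

$$
E\Big(\sum_i\xi_i\Big)^2=nE\xi_1^2+n(n-1)E[\Delta_2\xi_1\,\Delta_1\xi_2].
$$

By Lemma A.4 and Hölder's inequality, $\Delta_2\xi_1$ is $O(n^{-1/2+\epsilon})$ in $L^2$. The right side is therefore $O(n^{1+\epsilon})$.

The function $G$ depends on $p$ only through $\Gamma(p)$. Near the limit of $\Gamma_n$, the normal law of $(\Pi,t)$ is nondegenerate, so $G$ is $Cb_n$-Lipschitz in $\Gamma$. The probability that $\Gamma(\hat\pi_{(i)})$ leaves such a neighborhood is smaller than every power of $1/n$. Thus $G(\hat\pi_{(i)})=E^*F_n+O_\prec(n^{-1/2})$, which proves part 1.

**Step 2: Centering of $H_n$.** From now on $F_n=H_n$. For $\Gamma$ near $\Gamma_n$, write $m=\kappa_nt$ and $\Pi=(1+\delta)m+d$, with $d$ independent of $m$. Both $\delta$ and the change in the standard deviation of $d$ from its value at $\Gamma_n$ are $O(\|\Gamma-\Gamma_n\|)$. By (A.4),

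$$
G=E[m\,\bar\varphi_n(e,v+d+\delta m)]=\delta\,Em^2\,E\bar\varphi_{n,v}(e,v+d)+O(\delta^2)=O(\|\Gamma-\Gamma_n\|^2).
$$

Hence $G(\hat\pi_{(i)})\prec n^{-1}$, also after further deletions. It suffices to prove the limit law for $M=\sum_i\xi_i$.

**Step 3: Effect of one observation.** Let $A_{ij}$ be the inverse Hessian with $i$ and $j$ deleted, and put $H'_{ij}=H_n'(Y_i,Z_i^\top\hat\pi_{(ij)})$. Apply (A.3) to the sample without $i$. Its remainder is independent of $Z_i$, so

$$
\Delta_j\xi_i=H'_{ij}\,(Z_i^\top A_{ij}Z_j)\,\psi_j^{(i)}+O_\prec(n^{-1}).\tag{B.5}
$$

Let $U=\sum_{j\ge2}\Delta_1\xi_j$. Lemma A.4 gives $\psi_1^{(j)}-\psi_1\prec n^{-1/2}$. Therefore

$$
U=\psi_1Z_1^\top b+O_\prec(1),\qquad b=\sum_{j\ge2}H'_{j1}A_{1j}Z_j,
$$

and $b$ is independent of $Z_1$.

Because $\ell_k''$ is Lipschitz, Lemma A.4 also gives

$$
A_1^{-1}=A_{1j}^{-1}+\ell_j''(Z_j^\top\hat\pi_{(1)})Z_jZ_j^\top+O_\prec(\sqrt n)
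$$

in operator norm. It follows that $A_1^{-1}A_{1j}Z_j=a_jZ_j+O_\prec(1)$ for scalars $a_j\prec1$. Summing over $j$ and using $\|Z\|\prec\sqrt n$ gives $A_1^{-1}b\prec n$. Hence $b\prec1$ and $U\prec1$.

We conclude that $M-M^{(1)}=\xi_1+U\prec1$, where $M^{(1)}=\sum_{j\ge2}\xi_j^{(1)}$. The same argument gives $M^{(1)}-M^{(12)}\prec1$.

**Step 4: Covariance between two observations.** Let $\mathcal H$ be generated by observations $3,\dots,n$. Put $A=A_{12}$, $X_1=H'_{12}\psi_1^{(2)}$, and $X_2=H'_{21}\psi_2^{(1)}$. By (B.5),

$$
\Delta_2\xi_1\,\Delta_1\xi_2=(Z_1^\top AZ_2)^2X_1X_2+O_\prec(n^{-3/2}).
$$

Given $\mathcal H$, the pairs $(Z_1,X_1)$ and $(Z_2,X_2)$ are i.i.d. The leading term therefore has conditional mean $\operatorname{tr}(ABAB)$, where $B=E[X_1Z_1Z_1^\top\mid\mathcal H]$.

Let $B_0=E[X_1\mid\mathcal H]$. Bessel's inequality gives $\|B-B_0I\|_F^2\le2E[X_1^2\mid\mathcal H]$. Consequently,

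$$
n|\operatorname{tr}(ABAB)|\le2(n\|A\|)^2B_0^2+O_\prec(n^{-1}).
$$

We have $|X_1|\le C(1+\|Y_1\|+|Z_1^\top\hat\pi_{(12)}|)^2$. Thus $X_1$ is uniformly integrable, and $B_0$ is bounded in every $L^p$. Lemma A.5 and Lemma A.1(4) give

$$
B_0\to_p\kappa\,E^\circ[(\varphi-m\varphi_v)(\kappa s-\lambda m)]=\kappa^2E^\circ[\varphi s]+\kappa\lambda E^\circ m^2\,E^\circ\varphi_v=0 .
$$

Therefore

$$
E\,\big|E[\Delta_2\xi_1\,\Delta_1\xi_2\mid\mathcal H]\big|=o(1/n).\tag{B.6}
$$

**Step 5: The characteristic function.** We use the differential-equation method of Tikhomirov (1980). Let $k_n(a)=E\exp(iaM/\sqrt n)$. Define $\mathcal E_1=\exp(iaM^{(1)}/\sqrt n)$ and $\mathcal E_{12}=\exp(iaM^{(12)}/\sqrt n)$. Exchangeability, $E[\xi_1\mathcal E_1]=0$, and Step 3 give

$$
k_n'(a)=-aE[\xi_1^2\mathcal E_1]-a(n-1)E[\xi_1\,\Delta_1\xi_2\,\mathcal E_1]+o(1).
$$

All errors in this step are uniform for bounded $a$. By Lemma A.5 and uniform integrability, the conditional mean of $\xi_1^2$ given the other observations tends to $\mathcal I$ in $L^1$. So $E[\xi_1^2\mathcal E_1]=\mathcal Ik_n(a)+o(1)$.

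In the second expectation, write $\xi_1=\xi_1^{(2)}+\Delta_2\xi_1$ and $\mathcal E_1=\mathcal E_{12}+(\mathcal E_1-\mathcal E_{12})$. Step 3 gives $\mathcal E_1-\mathcal E_{12}\prec n^{-1/2}$. There are four terms.

- The term with $\xi_1^{(2)}\mathcal E_{12}$ is zero, because $\Delta_1\xi_2$ is centered given all observations other than the second.
- The term with $\Delta_2\xi_1\,\mathcal E_{12}$ is $o(1/n)$ by (B.6).
- The term with $\Delta_2\xi_1(\mathcal E_1-\mathcal E_{12})$ is $O(n^{-3/2+\epsilon})$.
- For the term with $\xi_1^{(2)}(\mathcal E_1-\mathcal E_{12})$, insert (B.5) and integrate out the first observation. Up to $O(n^{-3/2+\epsilon})$, this leaves the mean of $(\mathcal E_1-\mathcal E_{12})H'_{21}Z_2^\top A\bar b$, where $\bar b=E[Z_1\psi_1^{(2)}\xi_1^{(2)}\mid\mathcal H]$. Bessel's inequality gives $\bar b\prec1$, and $A\bar b$ is independent of $Z_2$. This term is thus $O(n^{-3/2+\epsilon})$ as well.

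We obtain $k_n'(a)=-a\mathcal Ik_n(a)+o(1)$. Since $k_n(0)=1$, it follows that $k_n(a)\to\exp(-a^2\mathcal I/2)$. ∎

## C Proofs of Main Results

### C.1 Proof of Theorem 4.1

**Step 1: A submodel.** Integration by parts gives $Eh=0$ and $E[hu]=0$. Fix $\varepsilon>0$. Choose a smooth, compactly supported $\tilde h$ with the same two properties and $\|\tilde h-h\|_{L^2(f)}\le\varepsilon$.

For small $|t|$, let $\tilde u=(\tilde e,\tilde v)$ have density $f(1+t\tilde h)$, and set

$$
\beta_t=\beta+\frac t{1-\gamma t},\qquad \rho_t=(1-\gamma t)^2\rho .
$$

Let $f_t$ be the density of $(\tilde e-(\beta_t-\beta)\tilde v,\ \tilde v)$. Since $\theta$ is interior, $\theta_t=(\beta_t,\rho_t,f_t)$ belongs to $\Theta$. Also $\operatorname{dist}(\theta_t,\theta)=O(|t|)$.

Let $\mathbb Q_t$ be the random-effects law associated with $\theta_t$. Under it, $\Pi=(1-\gamma t)\Pi^0$, where the law of $(\mathcal Z,\Pi^0)$ does not depend on $t$, and

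$$
(y_i-\beta x_i,\ x_i)=(t,\ 1-\gamma t)\,\Pi_i^0+\tilde u_i .
$$

**Step 2: Its information.** If $\Pi^0$ were observed, the score for $t$ would be $\sum_iS_i^t$, where

$$
S_i^t=\Pi_i^0\,D\{L-\log(1+t\tilde h)\}(\tilde u_i)+\frac{\tilde h(\tilde u_i)}{1+t\tilde h(\tilde u_i)} .
$$

The score of $(y,x,\mathcal Z)$ is the conditional expectation of this sum.

Take any $t_n\to0$, and let $S_i$ be as in Lemma A.3 with $\theta_n=\theta_{t_n}$. Given $\Pi^0$, the differences $S_i^{t_n}-S_i$ are independent and centered. Their $L^2$ norm is at most $\varepsilon+o(1)$. By Lemma A.3, the Fisher information of $(y,x,\mathcal Z)$ is therefore at most $n(\sqrt{\mathcal I}+\varepsilon+o(1))^2$. For each fixed $M$, this holds uniformly over $|t|\le M/\sqrt n$.

**Step 3: The van Trees inequality.** Put the squared-cosine prior on $|t|\le M/\sqrt n$. Its Fisher information is less than $10n/M^2$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes mean squared error for $\beta_t$ from below by the squared prior mean of $d\beta_t/dt$, divided by the sum of the prior information and the average Fisher information.

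Projecting $\check\beta$ on the range of $\beta_t$ cannot increase its error, and makes that error at most $3M/\sqrt n$. Since $d\beta_t/dt\to1$ uniformly, the Bayes risk of $\check\beta$ under the loss $\min\{n(\check\beta-\beta_t)^2,9M^2\}$ is at least

$$
\frac{1+o(1)}{(\sqrt{\mathcal I}+\varepsilon)^2+10/M^2}.
$$

By Lemma A.2(1), this Bayes risk is an average of actual risks at the parameters $(\beta_t,\rho_tB_n,f_t)$. Since $B_n=1+O_p(n^{-1/2})$, these parameters lie in $\Theta$ and within $\delta_n$ of $\theta$ with probability approaching one. The loss is bounded, so the supremum in the theorem with $B=9M^2$ obeys the same lower bound. Let $M\to\infty$ and then $\varepsilon\to0$. ∎

### C.2 Proof of Theorem 4.2

**Step 1: The working value.** The matrix $R$ satisfies $\operatorname{tr}R=0$, $\|R\|\le1$, and $R\Pi=(1-K/n)\Pi$. The fourth-moment bound gives

$$
x^\top Rx=(n-K)\rho_n+O_p(\sqrt n),\qquad x^\top Re=O_p(\sqrt n).
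$$

Thus $(\tilde\beta,\tilde\rho,\tilde\Phi)$ is within $O_p(n^{-1/2})$ of $(\beta_n,\rho_n,\Phi_{\theta_n})$.

Let $\theta_n^\circ$ be the first net point within $\upsilon$ of $\theta_n$. It can differ from $\theta^\circ$ only if $\upsilon$ is within the pilot error of one of $N_n$ fixed numbers. This event has probability tending to zero, since $N_n=o(\varepsilon_n\sqrt n)$. Given $\upsilon$, the value $\theta_n^\circ$ is deterministic and within $3\varepsilon_n$ of $\theta_n$. We may therefore treat the working value as a deterministic sequence converging to $\theta$.

**Step 2: The scale factor.** We have $E^*[t\tanh(x-\kappa_nt)]=0$. By Lemma A.6(1), the sum in (3.3), evaluated at $\kappa_n$, is $O_p(n^{1/2+\epsilon})$. The sum is decreasing in the scale factor. By the same lemma, its derivative is $-n(c_1+o_p(1))$ for some $c_1>0$, uniformly within $n^{-1/4}$ of $\kappa_n$. Hence $\hat\kappa-\kappa_n=O_p(n^{-1/2+\epsilon})$.

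**Step 3: The estimating equation.** By (3.3), replacing $\varphi_n$ with $\bar\varphi_n$ leaves $\Psi$ unchanged. Thus $\Psi(\beta_n)=\bar\Psi(\hat\kappa)$, where

$$
\bar\Psi(k)=\sum_ikt_i\,\bar\varphi_n(e_i,x_i-kt_i).
$$

By (A.4), the summand of $\bar\Psi'(\kappa_n)$ has $E^*$-mean

$$
E^*[t\bar\varphi_n]-\kappa_nE^*[t^2\bar\varphi_{n,v}]=0 .
$$

Lemma A.6(1) gives $\bar\Psi'(\kappa_n)=O_p(n^{1/2+\epsilon})$. Near $\kappa_n$, the Lipschitz constant of $\bar\Psi'$ is $O_p(n^{1+\epsilon})$. Step 2 and Lemma A.6(2) now yield

$$
n^{-1/2}\Psi(\beta_n)=n^{-1/2}\bar\Psi(\kappa_n)+o_p(1)\rightsquigarrow N(0,\mathcal I).
$$

**Step 4: The slope.** We have

$$
-\Psi'(b)=\sum_i\hat m_ix_i\,\varphi_{n,e}(y_i-bx_i,\;x_i-\hat m_i).
$$

Replacing $(b,\hat\kappa)$ by $(\beta_n,\kappa_n)$ changes this sum by at most

$$
C(|b-\beta_n|+|\hat\kappa-\kappa_n|)\sum_i(1+x_i^2)(1+t_i^2).
$$

Lemmas A.5, A.6(1), and A.1(4) then give $-\Psi'(b)/n\to_pE^\circ[mx\varphi_e]=\mathcal I$, uniformly over $|b-\beta_n|\le n^{-1/4}$. In particular, $\hat J/n\to_p\mathcal I$. Since $\tilde\beta-\beta_n=O_p(n^{-1/2})$, the mean value theorem gives

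$$
\sqrt n(\hat\beta-\beta_n)=n^{-1/2}\Psi(\beta_n)/\mathcal I+o_p(1).
$$

Step 3 completes the proof. ∎

### C.3 Proof of Theorem 4.3

Let $\Omega=\operatorname{Var}u$ and $\sigma^2=\det\Omega/\Omega_{ee}$. The best linear predictor of $v$ from $(e,r)$ gives an upper bound on $w$. The conditional Cramér–Rao inequality and Jensen's inequality give a lower bound:

$$
\frac1{1/q+J_{vv}(0)}\le w\le\frac1{1/q+1/\sigma^2}.
$$

Substituting into (3.1),

$$
\frac1\rho+\frac{\alpha}{(1-\alpha)\rho^2J_{vv}(0)}\ \le\ \frac1{\rho-q}\ \le\ \frac1\rho+\frac{\alpha\sigma^2}{(1-\alpha)\rho^2}.\tag{C.1}
$$

Next, $J(q)\preceq J(0)$, because $\nabla L^q$ is a conditional expectation of $\nabla L$. Also, $E[\varphi\mid e]$ is the marginal location score of $e$. Therefore

$$
\frac1{\sigma_e^2}\le I_e\le E\varphi^2\le J_{ee}(0)-\frac{J_{ev}(0)^2}{J_{vv}(0)} .\tag{C.2}
$$

Dividing (C.1) by $E\varphi^2$ and using (C.2) gives the stated inequalities.

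Suppose $1/\mathcal I=\mathcal B(\Omega)$. Then the upper bound in (C.1) is attained, so $E[v\mid e,r]=r-qs$ is linear, and hence $s$ is linear. Also $E\varphi^2=1/\sigma_e^2$. Since $E[e\varphi]=1$, equality in the Cauchy–Schwarz inequality forces $\varphi=e/\sigma_e^2$. Thus $\nabla L^q$ is linear and $f^q$ is normal. Dividing characteristic functions shows that $f$ is normal.

Conversely, if $f$ is normal then $J(0)^{-1}=\Omega$, and all the inequalities are equalities. ∎
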